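\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}

\begin{document}

\title[Scalar Curvature on K\"ahler Blowups]{An Elementary Construction for Scalar Curvature on K\"ahler Blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G. M. Brown's theorem that the blowup of a compact K\"ahler manifold at a point carries K\"ahler metrics whose scalar curvatures converge uniformly to that of the original metric. A logarithmic cutoff makes the metric $U(n)$-invariant near the point, and an explicit formula in the momentum variable then inserts the exceptional divisor. No partial differential equation is solved, and all dimensions $n \geq 2$ are treated together. The construction is local, so compactness is not needed and the metric is unchanged outside an arbitrarily small ball.
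\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
Write $\pi: Bl_pM \rightarrow M$ for the blowup of a complex manifold $M$ at a point $p$, and $[E]$ for the Poincar\'e dual of the exceptional divisor $E = \pi^{-1}(p)$. The purpose of this note is to prove the following statement by direct computation.

\begin{mtheorem}[Main Theorem]\label{mainthm}
Let $(M,\omega)$ be a K\"ahler manifold of complex dimension $n \geq 2$, let $U$ be a neighborhood of a point $p \in M$, and let $\epsilon > 0$. For every sufficiently small $t > 0$ there is a K\"ahler metric $\tilde{\omega}_t$ on $Bl_pM$ such that
\[|S(\tilde{\omega}_t) - \pi^*S(\omega)| < \epsilon \ \text{ on } Bl_pM, \qquad [\tilde{\omega}_t] = \pi^*[\omega] - 2\pi t[E],\]
and $\tilde{\omega}_t = \pi^*\omega$ outside $\pi^{-1}(U)$.

In particular, there are K\"ahler metrics $\omega_i$ on $Bl_pM$ with $S(\omega_i) - \pi^*S(\omega) \rightarrow 0$ uniformly and $[\omega_i] \rightarrow \pi^*[\omega]$.
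\end{mtheorem}

For compact $M$, the last assertion is the main theorem of G. M. Brown \cite{Br}. It implies that positivity of the scalar curvature survives blowing up, which N. Hitchin \cite{Hit} had proved for $n \geq 3$. The case $n = 2$ was the missing step in a conjecture of C. LeBrun \cite{LebSC}, and it gives the following classification.

\begin{mtheorem}[Brown \cite{Br}]\label{surfaces}
A compact K\"ahler surface admits a K\"ahler metric of positive scalar curvature if and only if its Kodaira dimension is $-\infty$.
\end{mtheorem}

Brown's proof adapts the gluing theory of extremal metrics \cite{AP}, \cite{SzB}. It glues in the scalar flat Burns-Simanca metric, proves uniform estimates for a modification of the adjoint of the linearized scalar curvature in weighted H\"older spaces, and solves a nonlinear fourth order equation by a contraction mapping. For surfaces, the approximate metric is first corrected by a Green's function. Z. Miao and B. Yang \cite{MY}, and independently Z. Sha and J. Wang \cite{SW}, have extended the theorem to blowups along submanifolds, and their methods also apply to points. They too solve a nonlinear fourth order equation in weighted spaces, with a separate treatment of codimension two. To our knowledge, these are the only earlier proofs.

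We avoid this analysis by changing $\omega$ \emph{before} blowing up. Near $p$, the scalar curvature is linear in the K\"ahler potential up to a small error. A slowly varying cutoff can therefore replace $\omega$ near $p$ by the metric of constant holomorphic sectional curvature that has the same scalar curvature at $p$. This alters the full curvature tensor by a definite amount in general, but the scalar curvature as little as we like. The new metric is $U(n)$-invariant near $p$, and for such metrics the scalar curvature is an affine expression in the second derivative of a function of one variable, the momentum profile. To blow up, we subtract from the profile a small affine function times a cutoff.

Both tools are classical. The first step is a K\"ahler version of O. Kobayashi's lemma \cite{Kob} on joining two Riemannian metrics that have the same $1$-jet and the same scalar curvature at a point; see \cite{BH} for a general local flexibility principle of this kind. The second step uses the ansatz of E. Calabi \cite{Cal} in the momentum form of A. Hwang and M. Singer \cite{HS}. When $S(\omega)(p) = 0$, the metric it produces near $E$ is that of Burns \cite{LeMass} and Simanca \cite{Sim}. Symmetric special cases have also appeared before: Hitchin \cite{Hit} blew up certain symmetric metrics on rational surfaces, and LeBrun \cite{LebY} grafted the Burns metric into a flat ball with small scalar curvature. Our contribution is the observation that the first step reduces the general problem to the symmetric one.

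\subsection{Organization}
Section 2 deforms $\omega$ to the model metric near $p$, and section 3 blows up the model. The two are combined in section 4 to prove Theorem~\ref{mainthm}. Section 5 recalls how Theorem~\ref{surfaces} follows and comments on the scope of the method.

\subsection{Conventions}
For $\omega = \sqrt{-1}g_{j\overline{k}}\,dz_j \wedge d\overline{z}_k$ we set
\[S(\omega) = -g^{j\overline{k}}\partial_j\partial_{\overline{k}}\log\det g,\]
which is half of the Riemannian scalar curvature. In a coordinate chart, $B_\rho$ is the ball $\{|z| < \rho\}$, $\nabla^k$ denotes Euclidean derivatives of order $k$, and $\Delta = \sum_j \partial_j\partial_{\overline{j}}$. We fix a smooth function $\gamma: \mathbb R \rightarrow [0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The constants $C$, and those implicit in $O(\cdot)$, are independent of $\delta$ in section 2 and of $t$ in section 3.

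The proof of Theorem~\ref{mainthm} quotes two textbook facts \cite{GH}. Every point of a K\"ahler manifold is the center of holomorphic coordinates in which $g_{j\overline{k}} = \delta_{jk} + O(|z|^2)$. For a holomorphic coordinate $\zeta$, the current $\ddb\log|\zeta|^2$ is $2\pi$ times integration over $\{\zeta = 0\}$ (the Poincar\'e-Lelong formula).

\section{The Metric $\omega_\delta$ on $M$}

Take coordinates centered at $p$ with $g_{j\overline{k}} = \delta_{jk} + O(|z|^2)$. Removing from a local potential its pluriharmonic Taylor terms of degree at most three, we have near $p$
\[\omega = \ddb(|z|^2 + \varphi), \qquad \varphi \text{ smooth}, \quad \varphi = O(|z|^4).\]
Define $\kappa \in \mathbb R$ by $S(\omega)(p) = n(n+1)\kappa$. Our model metric near $p$ is
\begin{equation}\label{model}
\eta_0 := \ddb F_0(|z|^2), \qquad F_0(r) := \kappa^{-1}\log(1 + \kappa r),
\end{equation}
where $F_0(r) := r$ if $\kappa = 0$. It is a Fubini-Study, flat, or complex hyperbolic metric, and $S(\eta_0) \equiv n(n+1)\kappa$, as we check in \eqref{psi0} below. Its potential is $|z|^2 + \varphi_0$ with $\varphi_0$ smooth and $O(|z|^4)$.

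We first record the sense in which scalar curvature is almost linear near $p$.

\begin{Lemma}\label{linear}
Given $A > 0$ there are $\rho, C > 0$, depending only on $A$ and $n$, with the following property. If a smooth real function $f$ satisfies $|\nabla^k f| \leq A|z|^{4-k}$ for $k = 2,3,4$ at a point $z \in B_\rho$, then at that point $\ddb(|z|^2 + f)$ is positive and
\[\big|S\big(\ddb(|z|^2 + f)\big) + \Delta^2 f\big| \leq C|z|^2.\]
\end{Lemma}
\begin{proof}
The matrix $g = (\delta_{jk} + \partial_j\partial_{\overline{k}}f)$ is $I + O(|z|^2)$. So for small $\rho$ it is positive, with $g^{-1} = I + O(|z|^2)$. Its first derivatives are $O(|z|)$ and its second derivatives are $O(1)$. Hence
\[S = -g^{j\overline{k}}\operatorname{tr}\big(g^{-1}\partial_j\partial_{\overline{k}}g - g^{-1}(\partial_{\overline{k}}g)g^{-1}\partial_jg\big) = -\Delta^2 f + O(|z|^2). \qedhere\]
\end{proof}

For small $\delta > 0$, set
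\[\gamma_\delta(z) := \gamma\left(\frac{\log|z|}{\log\delta}\right), \qquad \omega_\delta := \omega + \ddb\big(\gamma_\delta(\varphi_0 - \varphi)\big).\]
The function $\gamma_\delta$ is $1$ for $|z| \leq \delta^2$ and $0$ for $|z| \geq \delta$, and we extend it by zero to $M$. Thus $\omega_\delta$ is a smooth form in the class $[\omega]$, equal to $\eta_0$ on $B_{\delta^2}$ and to $\omega$ outside $B_\delta$.

\begin{Proposition}\label{symm}
For $\delta$ small, $\omega_\delta$ is a K\"ahler metric and
\[|S(\omega_\delta) - S(\omega)| \leq \frac{C}{|\log\delta|} \quad \text{on } M.\]
\end{Proposition}
\begin{proof}
We only need to work in $B_\delta$. Put $u = \varphi_0 - \varphi$. By Taylor's theorem, $\nabla^k\varphi$, $\nabla^k\varphi_0$ and $\nabla^k u$ are $O(|z|^{4-k})$ for $0 \leq k \leq 4$. Lemma~\ref{linear} at $z = 0$, applied to $\varphi$ and to $\varphi_0$, gives
\[\Delta^2u(0) = S(\omega)(p) - S(\eta_0)(p) = 0,\]
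so $\Delta^2 u = O(|z|)$.

By the chain rule, $|\nabla^k\gamma_\delta| \leq C|z|^{-k}/|\log\delta|$ for $1 \leq k \leq 4$. The Leibniz rule then gives
\begin{equation}\label{leibniz}
|\nabla^k(\gamma_\delta u) - \gamma_\delta\nabla^k u| \leq \frac{C|z|^{4-k}}{|\log\delta|}, \qquad 0 \leq k \leq 4.
\end{equation}
In particular, $f = \varphi + \gamma_\delta u$ satisfies the hypothesis of Lemma~\ref{linear} on $B_\delta$, with $A$ independent of $\delta$. So $\omega_\delta$ is positive for $\delta$ small. Applying the lemma to $f$ and to $\varphi$, and then \eqref{leibniz} with $k = 4$, we find on $B_\delta$
\begin{align*}
S(\omega_\delta) - S(\omega) &= -\Delta^2(\gamma_\delta u) + O(\delta^2) \\
&= -\gamma_\delta\Delta^2u + O(|\log\delta|^{-1}) = O(|\log\delta|^{-1}). \qedhere
\end{align*}
\end{proof}

\section{The Metric $\eta_t$ on the Blowup of a Ball}

In this section $r = |z|^2$, a dot denotes $d/dr$, and a prime denotes $d/d\tau$. Let $F(r)$ be a smooth function on an interval in $(0,\infty)$, and suppose that $\tau := r\dot{F}$ and $\dot{\tau}$ are both positive. Then $\tau$ can be used as a variable in place of $r$, and we define the \emph{profile} $\psi$ of $F$ by
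\begin{equation}\label{profile}
\psi(\tau) = \tau^{n-1}r\dot{\tau}.
\end{equation}
The next formula is standard \cite{Cal}, \cite{HS}, and we include its proof.

\begin{Lemma}\label{calabi}
The form $\ddb F(|z|^2)$ is K\"ahler, with scalar curvature
\[S = \tau^{1-n}\big(n(n-1)\tau^{n-2} - \psi''(\tau)\big).\]
\end{Lemma}
\begin{proof}
By unitary invariance we may compute at $z = (\sqrt{r},0,\ldots,0)$. There the complex Hessian of a function $h(r)$ is the diagonal matrix with entries $\frac{d}{dr}(r\dot{h}), \dot{h}, \ldots, \dot{h}$. For $h = F$ this gives $g = \operatorname{diag}(\dot{\tau}, \tau/r, \ldots, \tau/r)$, which is positive and has $\det g = \psi/r^n$. For general $h$ it follows that
\[g^{j\overline{k}}\partial_j\partial_{\overline{k}}h = (r\dot{h})' + \frac{n-1}{\tau}\,r\dot{h} = \tau^{1-n}\big(\tau^{n-1}r\dot{h}\big)'.\]
Now take $h = -\log\det g = n\log r - \log\psi$. By \eqref{profile} we have $\tau^{n-1}r\dot{h} = n\tau^{n-1} - \psi'$, and the formula follows.
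\end{proof}

For the model \eqref{model}, the function $\tau$, the profile, and the scalar curvature are
\begin{equation}\label{psi0}
\tau_0(r) = \frac{r}{1 + \kappa r}, \qquad \psi_0(\tau) = \tau^n - \kappa\tau^{n+1}, \qquad S(\eta_0) = n(n+1)\kappa.
\end{equation}
Adding an affine function to a profile does not change $S$. The two coefficients of such a function are exactly what we need to meet the two boundary conditions at an exceptional divisor.

\begin{Proposition}\label{blowup}
Fix $\kappa \in \mathbb R$ and $\rho > 0$ with $1 + \kappa\rho^2 > 0$. For every sufficiently small $t > 0$ there is a K\"ahler metric $\eta_t$ on $Bl_0B_\rho$ with the following properties.
\begin{enumerate}
\item $|S(\eta_t) - n(n+1)\kappa| \leq Ct^{n-1}$, with $C$ independent of $t$.
\item Away from $E$ we have $\eta_t = \eta_0 + \ddb v_t$, where $v_t$ vanishes outside a compact subset of $B_\rho$ and $v_t - t\log|z|^2$ is smooth on $B_\rho$.
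\end{enumerate}
\end{Proposition}
\begin{proof}
\underline{Step 1}: We write down the profile. Since $n \geq 2$, the function $\psi_0$ is positive and convex for small $\tau > 0$. Fix $r_0 \in (0,\rho^2)$ so small that this holds on $(0,3a]$, where $3a := \tau_0(r_0)$. Let $\chi(\tau) := 1 - \gamma(\tau/a)$. For $0 < t < a$, define on $[t,3a]$
\begin{equation}\label{psit}
\psi_t := \psi_0 - \chi\ell_t, \qquad \ell_t(\tau) := \psi_0(t) + \big(\psi_0'(t) - t^{n-1}\big)(\tau - t).
\end{equation}
As $\chi = 1$ on $[t,a]$ and $\chi = 0$ on $[2a,3a]$, we have
\begin{equation}\label{boundary}
\psi_t(t) = 0, \qquad \psi_t'(t) = t^{n-1}, \qquad \psi_t = \psi_0 \text{ on } [2a,3a].
\end{equation}
Convexity of $\psi_0$ gives $\psi_0 - \ell_t \geq t^{n-1}(\tau - t)$. Hence
\[\psi_t = (1 - \chi)\psi_0 + \chi(\psi_0 - \ell_t) > 0 \quad \text{on } (t,3a].\]
Moreover, $(\chi\ell_t)''$ vanishes outside the fixed interval $[a,2a]$, and both coefficients of the affine function $\ell_t$ are $O(t^{n-1})$. Therefore
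\begin{equation}\label{error}
\tau^{1-n}|\psi_t'' - \psi_0''| \leq Ct^{n-1} \quad \text{on } [t,3a].
\end{equation}

\underline{Step 2}: We recover a potential from the profile. By Step 1, $\psi_t = (\tau - t)m(\tau)$, where $m$ is smooth and positive on $[t,3a]$ and $m(t) = t^{n-1}$. Thus
\[\frac{\tau^{n-1}}{\psi_t(\tau)} = \frac{1}{\tau - t} + q'(\tau)\]
for a smooth function $q$ on $[t,3a]$. Put $r(\tau) := (\tau - t)e^{q(\tau)}$, choosing the additive constant in $q$ so that $r(3a) = r_0$. Then $(\log r)' = \tau^{n-1}/\psi_t$ for $\tau > t$, and $r' = e^q\tau^{n-1}/m$ is positive on all of $[t,3a]$. So $r(\tau)$ has a smooth inverse $\tau_t: [0,r_0] \rightarrow [t,3a]$, which satisfies
\[\tau_t(0) = t, \qquad \dot{\tau}_t > 0, \qquad \tau_t^{n-1}r\dot{\tau}_t = \psi_t(\tau_t).\]
By \eqref{boundary}, $\tau_t$ and $\tau_0$ solve the same first order ODE near $r_0$. They agree at $r_0$, so they agree near $r_0$. We extend $\tau_t$ by $\tau_0$ to $[0,\rho^2)$ and define
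\[F_t(r) := F_0(r_0) + \int_{r_0}^r \tau_t(x)\,\frac{dx}{x}, \qquad \eta_t := \ddb F_t(|z|^2) \ \text{ on } B_\rho \setminus \{0\}.\]
Then $F_t = F_0$ for $r \geq r_0$, and $F_t$ has profile $\psi_t$ for $0 < r \leq r_0$. By Lemma~\ref{calabi} and \eqref{error}, $\eta_t$ is K\"ahler and satisfies (1) on $B_\rho \setminus \{0\}$. Since $(\tau_t(r) - t)/r$ is smooth up to $r = 0$, we can write
\[F_t(r) = t\log r + G(r), \qquad G \in C^\infty([0,\rho^2)), \quad \dot{G}(0) = \dot{\tau}_t(0) > 0.\]
This gives (2) with $v_t = (F_t - F_0)(|z|^2)$.

\underline{Step 3}: We extend $\eta_t$ across $E$. Up to permuting the $z_j$, the standard charts of the blowup are $z = (\zeta,\zeta w)$ with $\zeta \in \mathbb C$ and $w \in \mathbb C^{n-1}$, and in them $E = \{\zeta = 0\}$. For $\zeta \neq 0$ the function $\log|\zeta|^2$ is pluriharmonic, so
\[\eta_t = \ddb\Big(t\log(1 + |w|^2) + G\big(|\zeta|^2(1 + |w|^2)\big)\Big).\]
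The right side is smooth across $\zeta = 0$, where it equals
\[t\,\ddb\log(1 + |w|^2) + \dot{G}(0)(1 + |w|^2)\sqrt{-1}\,d\zeta \wedge d\overline{\zeta}.\]
This form is positive. So $\eta_t$ is a K\"ahler metric on $Bl_0B_\rho$, and (1) holds on $E$ by continuity.
\end{proof}

For example, when $n = 2$ and $\kappa = 0$ the profile \eqref{psit} is $\tau(\tau - t)$ near $E$. There $\eta_t$ is the Burns metric $\ddb(c|z|^2 + t\log|z|^2)$ for some $c > 0$.

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Using Proposition~\ref{symm}, fix $\delta$ so small that $B_\delta \subset U$, $\omega_\delta$ is K\"ahler, and $|S(\omega_\delta) - S(\omega)| < \epsilon/2$. On $B_{\delta^2}$ we have $\omega_\delta = \eta_0$. Apply Proposition~\ref{blowup} with $\rho = \delta^2$, and define
\[\tilde{\omega}_t := \begin{cases} \eta_t & \text{on } \pi^{-1}(B_{\delta^2}), \\ \pi^*\omega_\delta & \text{elsewhere.} \end{cases}\]
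By property (2), this is a smooth K\"ahler metric on $Bl_pM$, and it equals $\pi^*\omega$ outside $\pi^{-1}(U)$. By property (1),
\[|S(\tilde{\omega}_t) - \pi^*S(\omega_\delta)| \leq Ct^{n-1} \quad \text{on } Bl_pM.\]
The constant depends on $\delta$, which is now fixed, but not on $t$. So the right side is less than $\epsilon/2$ for all small $t$, which proves the scalar curvature estimate.

To find the class, pull $v_t$ back to $Bl_pM$ and extend it by zero. In the charts of Step 3 it is $t\log|\zeta|^2$ plus a smooth function. By the Poincar\'e-Lelong formula, the exact current $\ddb v_t$ is therefore the sum of $\tilde{\omega}_t - \pi^*\omega_\delta$ and $2\pi t$ times integration over $E$. Since $[\omega_\delta] = [\omega]$, we obtain $[\tilde{\omega}_t] = \pi^*[\omega] - 2\pi t[E]$.

For the last assertion, take $\epsilon = 1/i$ and let $\omega_i = \tilde{\omega}_{t_i}$ with $t_i \in (0,1/i)$ sufficiently small.
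\end{proof}

Taking $\epsilon = \min_M|S(\omega)|$ recovers Brown's statement about signs, in the same K\"ahler classes as in \cite{Br}.

\begin{Corollary}\label{sign}
If $(M,\omega)$ is a compact K\"ahler manifold of dimension $n \geq 2$ and $S(\omega)$ is everywhere positive (resp. negative), then for all small $t > 0$ the class $\pi^*[\omega] - 2\pi t[E]$ on $Bl_pM$ contains a K\"ahler metric of positive (resp. negative) scalar curvature.
\end{Corollary}

\section{K\"ahler Surfaces and Further Discussion}

\subsection{Positive Scalar Curvature on Surfaces}
Theorem~\ref{surfaces} follows from Corollary~\ref{sign} as in \cite{Br}. S.-T. Yau \cite{Yau} proved that a compact K\"ahler manifold of positive total scalar curvature has Kodaira dimension $-\infty$. Conversely, by the Enriques-Kodaira classification \cite{Barth}, a compact K\"ahler surface of Kodaira dimension $-\infty$ is an iterated point blowup of $\mathbb C\mathbb P^2$ or of $\mathbb P(V)$, for a rank two holomorphic vector bundle $V$ over a compact Riemann surface. The former has the Fubini-Study metric, and the latter has a K\"ahler metric of positive scalar curvature by \cite{Yau}. It remains to apply Corollary~\ref{sign} once for each blowup.

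\subsection{Scope of the Method}
The logarithm in $\gamma_\delta$ matters. With a cutoff depending on $|z|/\delta$, the right side of \eqref{leibniz} for $k = 4$ would be bounded but not small. Its cost is slow convergence: our error is of order $1/|\log\delta|$, whereas the estimates in \cite{Br} give a power of the gluing parameter. The theorem as stated in \cite{Br} asserts no rate.

We have treated only points. Along a submanifold of positive dimension, the second fundamental form and the curvature of the normal bundle prevent a direct reduction to one radial variable. It would be interesting to know whether the theorems of \cite{MY} and \cite{SW} also have a local proof.

\end{document}
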